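\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Quot}{\mathsf{Quot}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SSp}{Sp}
\DeclareMathOperator{\id}{id}

\title[The supersymmetric Galois correspondence]
{A Short Proof of the Galois Correspondence in Supersymmetric Picard-Vessiot Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

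\begin{document}

\begin{abstract}
A.~Masuoka (2023) established a Galois correspondence for supersymmetric (SUSY) Picard-Vessiot extensions by means of the structure theory of super-torsors and of quotient superschemes. We give a short proof which uses neither, and which does not presuppose the non-super theory. It rests on the fact that every differential module over a differentially simple SUSY field is free. The same fact gives short proofs of his characterization and unique existence theorems. In all three results the space of odd derivations is now allowed to be infinite-dimensional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Picard-Vessiot (PV) theory attaches a linear algebraic group to a linear differential equation, and matches its closed subgroups with the differential fields lying between the base field $K$ and the field $L$ of solutions; see \cite{PS}. Takeuchi \cite{T} proved this correspondence by passing through the coideals of $L\ot_KL$. These correspond on one side to Hopf ideals, and on the other side, by a theorem of Sweedler \cite{Sw}, to intermediate fields. Amano and Masuoka \cite{AM} carried the method over to certain finite products of fields. Maurischat \cite{Mau} gave a categorical version, whose correspondence concerns PV rings and normal subgroups.

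In \cite{M}, Masuoka developed the theory in the presence of odd functions and odd derivations. Fields are there replaced by exterior algebras over fields. An extension of such algebras need not be flat \cite[Section 2.2]{M}, and this obstructs Takeuchi's argument from the start. The proof in \cite{M} therefore goes another way. It applies Takeuchi's theory modulo nilpotents, and lifts the result by equivariant smoothness and the structure theorem for super-torsors \cite{MOT}. It then obtains the intermediate fields from the representability of quotient sheaves \cite{MOT}. Normal subgroups are handled by the exactness theorems of \cite{M05} and \cite{MZ}. We know of no other proof in the super setting.

The point of this paper is that the obstruction does not occur for the modules which the theory actually meets: they are all free.

\subsection{The setup}
The definitions are those of \cite[Section 1]{M}. We fix a field $R$ of characteristic zero. All superalgebras are super-commutative and over $R$. The words subalgebra, ideal, module, derivation and subgroup are meant in the super sense, and bases consist of homogeneous elements.

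The operators form a pointed super-cocommutative Hopf superalgebra
\[
D=U(\g)\rtimes\Gamma ,
\]
which alone need not be super-commutative. Here $\g$ is a Lie superalgebra on which the group $\Gamma$ acts. In contrast with \cite{M}, we do not assume $\dim\g_1<\infty$. A \emph{$D$-superalgebra} is a superalgebra and $D$-module $K$ on which $\Gamma$ acts by automorphisms and $\g$ by derivations. A \emph{$(K,D)$-module} is a module $V$ over both $K$ and $D$ such that
\[
\gamma(av)=(\gamma a)(\gamma v),\qquad
\partial(av)=(\partial a)v+(-1)^{|\partial||a|}a\,\partial v
\]
for $\gamma\in\Gamma$ and $\partial\in\g$. Its \emph{constants} form the subspace $V^D$ of those $v$ with $dv=\varepsilon(d)v$ for all $d\in D$. We call $K$ \emph{$D$-simple} if it has exactly two $D$-stable ideals.

A \emph{SUSY field} is a Noetherian superalgebra $K$, formally smooth over $R$, for which $\overline K:=K/(K_1)$ is a field. A \emph{$D$-SUSY field} is a $D$-superalgebra which is a SUSY field. We write $\Quot(A)$ for the localization of $A$ at its even non-zero-divisors.

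Let $L|K$ be an extension of $D$-simple $D$-SUSY fields with the same constants $k=L^D=K^D$. It is a \emph{SUSY PV extension} if the field extension $\overline L|\overline K$ is finitely generated and some intermediate $D$-superalgebra $A$ satisfies
\begin{itemize}
\item[(A1)] $H:=(A\ot_KA)^D$ generates $A\ot_KA$ as a left $A$-module;
\item[(A2)] $L=\Quot(A)$.
\end{itemize}
Then $A$ is unique and $H$ is a Hopf superalgebra over $k$, as we reprove in Section \ref{secPV}. The \emph{Galois supergroup} is the affine supergroup scheme $\G(L|K)=\SSp_k(H)$.

\subsection{Main results}
Our principal aim is the following theorem, due to Masuoka \cite[Theorems 5.5 and 5.9]{M} when $\dim\g_1<\infty$.

\medskip\noindent
{\bf Galois correspondence} (Theorems \ref{thmI} and \ref{thmII}).
\emph{Let $L|K$ be a SUSY PV extension. Taking invariants, $\F\mapsto L^{\F}$, is a bijection from the closed sub-supergroup schemes of $\G(L|K)$ onto the intermediate $D$-SUSY fields of $L|K$. Moreover, $\F$ is normal if and only if $L^{\F}|K$ is a SUSY PV extension.}
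\medskip

In \cite{M} the field attached to $\F$ is the function SUSY field of the quotient sheaf $\SSp_k(A)\tilde{/}\F$. Proposition \ref{propFF} shows that this is $L^{\F}$, so the two bijections coincide. The separate result that this sheaf is a superscheme \cite[Proposition 5.4]{M} is neither used nor reproved here.

The proof occupies Sections \ref{secD}--\ref{secGAL}. Its main tool is Proposition \ref{propFree}, the freeness of all $(K,D)$-modules, which serves three purposes.
\begin{itemize}
\item[(1)] Over $K$, it allows Takeuchi's construction of the Galois group to go through unchanged.
\item[(2)] Over $L$, it provides a basis of each quotient of $L\ot_KL$ by a $D$-stable ideal. Coordinates in this basis supply the required invariants.
\item[(3)] Over $\Quot(A^{\F})$, together with a conjugation argument, it shows that $L^{\F}=\Quot(A^{\F})$ when $\F$ is normal.
\end{itemize}
From outside we take only the dictionary between comodules and representations, including their local finiteness, and two facts on fields. Field extensions in characteristic zero are formally smooth, and subextensions of finitely generated field extensions are finitely generated.

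Section \ref{secCU}, on which the correspondence does not depend, proves the other two results highlighted in the introduction of \cite{M}.

\medskip\noindent
{\bf Characterization and unique existence} (Theorems \ref{thmCh} and \ref{thmEx}).
\emph{The SUSY PV extensions of $K$ are the minimal splitting $D$-SUSY fields, without new constants, of the $(K,D)$-modules of finite rank. If $D=U(\g)$ and $k$ is algebraically closed, each such module has exactly one of them up to isomorphism.}
\medskip

Most of the ingredients have precedents. Freeness over Artinian simple module algebras, which in that setting are products of fields, is used for the same purpose in \cite{AM}; see also \cite[Corollary 3.3.4, Theorem 3.4.1]{A}. This is the closest earlier argument. We prove freeness with the ideal generated by the coefficients of relations, a device of Skryabin \cite{Sk}; see \cite{CS} for related flatness theorems in tensor categories. Proposition \ref{propExt} is a variant of Block's theorem on differentiably simple rings \cite{B} and of its super version \cite{Ch}. Further sources are indicated where they are used.

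\section{$D$-superalgebras}\label{secD}

\subsection{Constants}
The first lemma is standard in PV theory; cf.\ \cite{T}, \cite{PS}.

\begin{lemma}\label{lemConst}
Let $K$ be a $D$-simple $D$-superalgebra, and put $k=K^D$.
\begin{itemize}
\item[(1)] $k$ is a purely even field.
\item[(2)] Let $U$ be a super-vector space over $k$ with trivial $D$-action. Every $(K,D)$-submodule $W$ of $K\ot_kU$ equals $K\ot_k(W\cap U)$.
\item[(3)] For every $(K,D)$-module $V$, the map $K\ot_kV^D\to V$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A non-zero homogeneous constant generates a $D$-stable ideal. So it is a unit, hence even, and its inverse is a constant.

(2) After dividing by $K\ot_k(W\cap U)$, we may assume $W\cap U=0$. Suppose $0\ne w=\sum_{i=1}^na_i\ot u_i\in W$, with the $u_i$ taken from a fixed basis of $U$ and $n$ minimal. The $u_1$-coefficients of the elements of $W\cap\sum_{i\le n}K\ot u_i$ form a non-zero $D$-stable ideal, so we may take $a_1=1$. Then $dw-\varepsilon(d)w$ is shorter than $w$, and so vanishes, for every $d\in D$. Hence all $a_i$ lie in $k$ and $w\in U$, a contradiction.

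(3) Apply (2) to the kernel.
\end{proof}

\subsection{Freeness}
Call a superalgebra $K$ \emph{primary} if it has a nilpotent maximal ideal $\m=\m_K$. Every element outside $\m$ is then a unit. A SUSY field is primary, since $(K_1)$ is generated by finitely many odd elements.

Let $V$ be a module over a primary $K$. A family of homogeneous elements of $V$ is \emph{minimal} if it reduces to a basis of $V/\m V$. As $\m$ is nilpotent, a minimal family generates $V$. If $V$ is free, a minimal family is a basis, because its module of relations splits off and therefore vanishes modulo $\m$.

\begin{prop}\label{propFree}
Let $K$ be a primary $D$-simple $D$-superalgebra. Then every $(K,D)$-module $V$ is free over $K$, with any minimal family as a basis.
\end{prop}

\begin{proof}
Let $(v_i)$ be minimal. Let $I\subset\m$ be the ideal generated by the coefficients of all homogeneous relations $\sum a_iv_i=0$. By construction, $V/IV$ is free over $K/I$ with basis $(v_i)$.

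Applying a homogeneous $\partial\in\g$ to a relation gives $\sum(\partial a_i)v_i\in IV$, so $\partial a_i\in I$. Applying $\gamma\in\Gamma$ gives $\sum(\gamma a_i)(\gamma v_i)=0$. Since $\gamma\m=\m$, the family $(\gamma v_i)$ is minimal, and hence is a basis of $V/IV$. So $\gamma a_i\in I$. Thus $I$ is a proper $D$-stable ideal, and $I=0$.
\end{proof}

In particular, every inclusion of $(K,D)$-modules splits $K$-linearly. For a $D$-superalgebra $B\supset K$, it follows that $B$ is faithfully flat over $K$ and that
\begin{equation}\label{eqDesc}
K=\{\,b\in B: b\ot1=1\ot b\ \text{ in }B\ot_KB\,\}.
\end{equation}

\subsection{Recognizing SUSY fields}

\begin{prop}\label{propExt}
A primary $D$-simple $D$-superalgebra $K$ is an exterior algebra on finitely many odd generators over a field. In particular, it is a SUSY field.
\end{prop}

\begin{proof}
The largest $\g$-stable ideal inside $\m$ is $\Gamma$-stable, hence zero. So $K$ has the following property: no proper non-zero ideal is stable under all $R$-linear derivations. We prove the first assertion for all primary superalgebras with this property, by induction on the least $n$ with $\m^n=0$. If $n=1$, then $K$ is a field.

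If $n>1$, there are a homogeneous derivation $\partial$ and a homogeneous $\xi\in\m$ such that $\partial\xi$ is a unit. Multiplying $\partial$ by the inverse of this unit, we may assume $\partial\xi=1$. If $\xi$ were even, $\xi^r=0$ would give $r!=\partial^r(\xi^r)=0$. So $\xi$ and $\partial$ are odd. Put
\[
\pi(a)=\partial(\xi a)=a-\xi\,\partial a .
\]
Since $\xi\partial$ is an even derivation with values in the square-zero ideal $\xi K$, the map $\pi$ is an algebra endomorphism. It kills $\xi K$ and is the identity modulo $\xi K$. Hence it projects onto a subalgebra $K'$ with $K=K'\oplus\xi K'$. For $a\in K'$ we have $\partial(\xi a)=a$, so that $K\simeq\wedge(\xi)\ot K'$. Thus $K'$ is primary, and $\xi\m_{K'}^{n-1}=0$ gives $\m_{K'}^{n-1}=0$.

Any derivation of $K$ restricts on $K'$ to $\delta_1+\xi\delta_2$, where $\delta_1,\delta_2$ are derivations of $K'$. So if an ideal $I$ of $K'$ is stable under all derivations, the same is true of the ideal $I\oplus\xi I$ of $K$. The induction hypothesis therefore applies to $K'$.

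Finally, fields over $R$ are formally smooth, and adjoining free odd generators preserves formal smoothness.
\end{proof}

\begin{corollary}\label{corSub}
Let $L$ be a $D$-simple $D$-SUSY field. A $D$-stable subalgebra $M$ is a SUSY field if and only if it contains the inverse of each of its even elements outside $\m_L$. In this case $M$ is $D$-simple.
\end{corollary}

\begin{proof}
The condition is necessary, since the non-units of a SUSY field are nilpotent. If it holds, $M$ is primary with maximal ideal $M\cap\m_L$. A proper $D$-stable ideal of $M$ then generates a $D$-stable ideal of $L$ inside $\m_L$, and so is zero. Now apply Proposition \ref{propExt}.
\end{proof}

Let $B$ be any $D$-stable subalgebra of such an $L$. Its even non-zero-divisors are its even elements outside $\m_L$. So $\Quot(B)$ is a subalgebra of $L$, and it is $D$-stable by the quotient rule. By the corollary it is a $D$-simple $D$-SUSY field.

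\section{SUSY PV extensions}\label{secPV}

In this section and the next, $L|K$ is a SUSY PV extension, with $k$, $A$ and $H$ as in (A1--2). Put $S=A_0\setminus\m_L$, so that $L=S^{-1}A$. By Proposition \ref{propFree}, $A$ and $L$ are free over $K$, whence
\[
H\subset A\ot_KA\subset L\ot_KA\subset L\ot_KL .
\]
Given these inclusions, the arguments of this section are essentially those of Takeuchi \cite[Section 2]{T}.

\subsection{The Galois supergroup}
The map $a\ot h\mapsto(a\ot1)h$ from $A\ot_kH$ to $A\ot_KA$ is surjective by (A1). It is injective by Lemma \ref{lemConst}(3), applied to the $(L,D)$-module $L\ot_KA$. The flip $a\ot b\mapsto(-1)^{|a||b|}b\ot a$ is $D$-linear, so the same holds on the other side. We thus identify
\begin{equation}\label{eqTors}
A\ot_kH=A\ot_KA=H\ot_kA,\qquad L\ot_kH=L\ot_KA .
\end{equation}

Let $z_{ij}$ denote a two-fold tensor $z$ placed in positions $i,j$ of a longer tensor product over $K$. Iterating \eqref{eqTors} gives $A^{\ot_K(n+1)}=A\ot_kH^{\ot n}$, whose constants are $H^{\ot n}$. For $n=2$, the element $h\ot h'$ is identified with $h_{12}h'_{23}$. Define algebra maps
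\[
\Delta:H\to H\ot_kH,\ \ h\mapsto h_{13},\qquad
\theta:A\to A\ot_kH,\ \ a\mapsto1\ot_Ka .
\]
Let $\varepsilon:H\to k$ and $\cS:H\to H$ be the restrictions of the product and of the flip.

These maps make $H$ a Hopf superalgebra and $A$ an $H$-comodule algebra. Indeed, both sides of the coassociative law send $h$ to $h_{14}$, and $a$ to $1\ot1\ot a$. The counit laws follow by multiplying two adjacent factors. The two antipode laws follow by applying to $h_{13}$ the maps which send $a\ot b\ot c$ to $(1\ot a)(b\ot c)$ and to $(a\ot b)(c\ot1)$. These are the structures used in \cite{M}.

We put $\G=\G(L|K)=\SSp_k(H)$. It acts on $A$ through $\theta$, and on $A\ot_KA$ through $\id\ot\theta:z\mapsto z_{13}$. On $H$ the latter action is given by $\Delta$, that is, by right translation.

\subsection{$D$-stable ideals}
For an ideal $\fa$ of $H$, let $(\fa)$ denote the ideal it generates in $L\ot_KL$.

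\begin{prop}\label{propId}
With the notation above:
\begin{itemize}
\item[(1)] $\fa\mapsto(\fa)$ and $I\mapsto I\cap H$ are mutually inverse bijections between the ideals of $H$ and the $D$-stable ideals of $L\ot_KL$.
\item[(2)] $H=(L\ot_KL)^D$.
\item[(3)] $A$ is $D$-simple, and is determined by $L|K$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The algebra $L\ot_KL$ is a localization of $L\ot_KA=L\ot_kH$. So a $D$-stable ideal $I$ is generated by its intersection with $L\ot_kH$, and hence, by Lemma \ref{lemConst}(2), by $I\cap H$.

Conversely, given $\fa$, put $Q=(A\ot_KA)/\fa(A\ot_KA)$. By \eqref{eqTors},
\[
A\ot_kH/\fa=Q=H/\fa\ot_kA .
\]
So $s\ot1$ and $1\ot s$ are non-zero-divisors of $Q$ for $s\in S$. Therefore $Q$, and with it $H/\fa$, embeds in the localization $(L\ot_KL)/(\fa)$. This says $(\fa)\cap H=\fa$.

(2) We first note:
\begin{itemize}
\item[($*$)] no proper $D$-stable ideal of $L\ot_KA$ meets $1\ot S$.
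\end{itemize}
Indeed, such an ideal is $L\ot_k\fa$ with $\fa\ne H$, and $(\fa)$ contains no unit by (1). Now let $z\in(L\ot_KL)^D$ be homogeneous. The elements $w\in L\ot_KA$ with $wz\in L\ot_KA$ form a $D$-stable ideal which meets $1\ot S$. By ($*$), $z$ lies in $(L\ot_kH)^D=H$.

(3) A non-zero $D$-stable ideal $I$ of $A$ generates the unit ideal of $L$, so it meets $S$. By ($*$) we have $L\ot_KI=L\ot_KA$, and $I=A$ by faithful flatness. Faithful flatness also gives $A=\{x\in L:1\ot x\in(L\ot1)H\}$, and by (2) this depends only on $L|K$.
\end{proof}

\section{Galois correspondence}\label{secGAL}

\subsection{Closed subgroups}
For a closed subgroup $\F=\SSp_k(H/\fa)$ of $\G$, given by a Hopf ideal $\fa$, put
\[
C_{\F}=(L\ot_KL)/(\fa),\qquad
L^{\F}=\{\,x\in L: x\ot1=1\ot x\ \text{ in }C_{\F}\,\}.
\]
As the equalizer of two $D$-linear $K$-algebra maps, $L^{\F}$ is a $D$-stable $K$-subalgebra closed under inverses. By Corollary \ref{corSub} it is an intermediate $D$-SUSY field.

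For an intermediate $D$-SUSY field $M$, put
\[
I_M=\Ker(L\ot_KL\to L\ot_ML).
\]
This $D$-stable ideal is generated by the elements $x\ot1-1\ot x$ with $x\in M$.

\begin{theorem}[Galois correspondence, I]\label{thmI}
The map $\F\mapsto L^{\F}$ is a bijection from the closed subgroups of $\G$ onto the intermediate $D$-SUSY fields of $L|K$. Its inverse sends $M$ to the subgroup defined by $I_M\cap H$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $M$ be given. It is $D$-simple by Corollary \ref{corSub}, so $L$ is free over $M$. Put $\fa=I_M\cap H$ and $C=L\ot_ML$.

The ideal $I_M$ is killed by the product and is stable under the flip, so $\varepsilon(\fa)=0$ and $\cS(\fa)=\fa$. By Lemma \ref{lemConst}(3), $L\ot_kH/\fa$ embeds in $C$. Since $C$ is free as a right $L$-module, we get
\[
H/\fa\ot_kH/\fa\ \subset\ C\ot_kH/\fa\ \subset\ C\ot_LC=L\ot_ML\ot_ML .
\]
For $h\in\fa$, the element $\Delta(h)=h_{13}$ vanishes in the last algebra, and hence in the first. So $\fa$ is a Hopf ideal; let $\F$ be the subgroup it defines. By Proposition \ref{propId}(1) we have $(\fa)=I_M$, that is, $C_{\F}=L\ot_ML$. Now \eqref{eqDesc}, applied over $M$, gives $L^{\F}=M$.

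\smallskip
\emph{Step 2.} Let $\F=\SSp_k(H/\fa)$ be given, and put $M=L^{\F}$ and $C=C_{\F}$. Since $I_M\subset(\fa)$, there is a surjection $L\ot_ML\to C$. It suffices to prove it injective, for then $I_M\cap H=(\fa)\cap H=\fa$.

The elements $1\ot x$ generate $C$ as a left $L$-module. By Proposition \ref{propFree}, we can select from them a basis $(1\ot x_i)$. Given $y\in L$, write
\begin{equation}\label{eqCoord}
1\ot y=\sum_ia_i\ot x_i\quad\text{in }C,\qquad a_i\in L .
\end{equation}
The algebra $C\ot_LC$ is the quotient of $L\ot_KL\ot_KL$ by the ideal generated by $\fa_{12}$ and $\fa_{23}$. This ideal contains $\fa_{13}$, because $\fa$ is a coideal. So we may read \eqref{eqCoord} in positions $1,3$ as well as in positions $2,3$, obtaining
\[
\sum_ia_i\ot1\ot x_i=1\ot1\ot y=\sum_i1\ot a_i\ot x_i\quad\text{in }C\ot_LC .
\]
The elements $1\ot1\ot x_i$ form a basis of $C\ot_LC$ over the left factor $C$. Hence $a_i\ot1=1\ot a_i$ in $C$, which means $a_i\in M$.

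Since $\varepsilon(\fa)=0$, the product induces a map $C\to L$, and it turns \eqref{eqCoord} into $y=\sum a_ix_i$. Thus the $x_i$ generate $L$ over $M$, and the $1\ot x_i$ generate $L\ot_ML$ over $L$. As they map to a basis of $C$, the surjection is injective.
\end{proof}

Step 2 is the analogue of Sweedler's theorem \cite{Sw}. The computation with \eqref{eqCoord} is the classical one used in forming quotients by finite flat groupoids; see \cite{St}.

\subsection{Normal subgroups}
For a homogeneous $x\in L$, let
\[
(A:x)=\{\,a\in A: xa\in A\,\}.
\]
This is an ideal of $A$ which meets $S$.

\begin{lemma}\label{lemDen}
Let $\F$ be any closed subgroup of $\G$. Then $A^{\F}=A\cap L^{\F}$, and $(A:x)$ is $\F$-stable for every homogeneous $x\in L^{\F}$.
\end{lemma}

\begin{proof}
By Proposition \ref{propId}(1) and Lemma \ref{lemConst}(3), $L\ot_kH/\fa$ embeds in $C_{\F}$. Under this embedding the coaction $A\to A\ot_kH/\fa$ is $a\mapsto1\ot a$, which gives the first assertion. Let $a\in(A:x)$, and write $1\ot a=\sum a_i\ot_kh_i$ with $a_i\in A$ and $(h_i)$ a basis of $H/\fa$. Then
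\[
\sum xa_i\ot_kh_i=(x\ot1)(1\ot a)=1\ot xa\in A\ot_kH/\fa ,
\]
so all $a_i$ lie in $(A:x)$.
\end{proof}

The next lemma is a weak form of the observability of normal subgroups; see \cite{BHM} and \cite{Co} for this notion. It is a consequence of the theorem that $\G\tilde{/}\F$ is affine \cite{M05}, \cite{Z}. We prove it directly instead, by a conjugation argument in the manner of Clifford theory.

\begin{lemma}\label{lemCl}
Let $\F$ be a closed normal subgroup of $\G$, and $W$ a non-zero $\F$-submodule of a $\G$-module $V$. Then there is a non-zero $\F$-linear map $P\to W$ from some finite-dimensional $\G$-module $P$.
\end{lemma}

\begin{proof}
Call an $\F$-module \emph{null} if it receives no such map. Null modules are closed under submodules, extensions, directed unions and parity shift. So a module is null if all its simple subquotients are; call it \emph{totally null} in that case. Totally null modules are closed under quotients, extensions, direct sums and parity shift.

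Let $U$ be the largest totally null $\F$-submodule of $V$. Then $V/U$ has no simple null submodule, and hence no non-zero null submodule. We must show $U=0$. It suffices to prove that $U$ is $\G$-stable, for $U$ is then both null and a union of finite-dimensional $\G$-modules.

Let $T$ be a $k$-superalgebra and $g\in\G(T)$, and indicate base change by a subscript $T$. An $\F_T$-module $N$ is the same as an $\F$-module with a commuting $T$-action. By normality we can form its twist ${}^gN$, in which a point $f$ of $\F_T$ acts as $g^{-1}fg$ does on $N$. For a $\G$-module $P$, the action of $g$ is an isomorphism ${}^g(P_T)\simeq P_T$. Hence
\[
\Hom_{\F}(P,{}^gN)=\Hom_{\F_T}(P_T,{}^gN)\simeq\Hom_{\F_T}(P_T,N)=\Hom_{\F}(P,N),
\]
so twisting preserves null modules.

Now consider the $\F_T$-linear map
\[
{}^g(U_T)\to(V/U)_T,\qquad u\mapsto gu\bmod U_T .
\]
As an $\F$-module, $U_T$ is a direct sum of copies of $U$ and of its shift, so all its quotients are null. The image of our map is the twist of such a quotient, and is therefore null. But $(V/U)_T$ is a direct sum of copies of $V/U$ and of its shift, so it has no simple null submodule. The image is thus zero, that is, $gU_T\subset U_T$.
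\end{proof}

\begin{theorem}[Galois correspondence, II]\label{thmII}
Let $\F$ be a closed subgroup of $\G$, and $M=L^{\F}$. Then $\F$ is normal if and only if $M|K$ is a SUSY PV extension.
\end{theorem}

\begin{proof}
\emph{``If''.} Let $B$ satisfy (A1--2) for $M|K$, and put $J=(B\ot_KB)^D$. By Proposition \ref{propId}(2) we have $J\subset H$. The inclusion is a Hopf map, since both structures are given by the same formulas. The kernel of the product $B\ot_KB=B\ot_kJ\to B$ is generated by $J^+=\Ker(\varepsilon|_J)$. It is also generated by the elements $b\ot1-1\ot b$, and in $L\ot_KL$ these generate $I_M$, because $M=\Quot(B)$. So $I_M=(J^+H)$, and $I_M\cap H=J^+H$. By Theorem \ref{thmI}, $\F$ is the kernel of $\G\to\SSp_k(J)$, and hence is normal.

\smallskip
\emph{``Only if''.} We know that $M$ is $D$-simple with constants $k$. The extension $\overline M|\overline K$ is finitely generated, being a subextension of $\overline L|\overline K$. It remains to verify (A1--2) for the $D$-superalgebra $B=A^{\F}=A\cap M$. Since $A$ is $K$-free, every $\F$-stable ideal $I$ of $A$ satisfies
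\begin{equation}\label{eqInv}
(A\ot_KI)^{\F}=A\ot_KI^{\F}.
\end{equation}

\emph{Step 1. If $I\ne0$ is an $\F$-stable ideal of $A$, then $I^{\F}\neq0$.}
Take a non-zero map $f:P\to I$ as in Lemma \ref{lemCl}. Then
\[
P\ot_kH\to A\ot_KI,\qquad v\ot h\mapsto(1\ot f(v))\,h
\]
is non-zero and right $H$-linear, and it is $\F$-linear for the diagonal action on the source. Write $v\mapsto\sum v_{(0)}\ot v_{(1)}$ for the coaction on $P$. The elements $\sum v_{(0)}\ot\cS(v_{(1)})$ are $\G$-invariant. They generate $P\ot_kH$ over $H$, because $v\ot1=\sum v_{(0)}\ot\cS(v_{(1)})v_{(2)}$. So one of them has non-zero image, and \eqref{eqInv} gives $I^{\F}\ne0$.

\emph{Step 2. Condition (A2).}
Put $M'=\Quot(B)\subset M$, and let $x\in M$ be homogeneous. By Lemma \ref{lemDen} and Step 1, $(A:x)$ contains a non-zero homogeneous $b\in B$. Then $bx\in A\cap M=B$. Thus every homogeneous element of the $(M',D)$-module $M/M'$ is killed by a non-zero element of $M'$. This module is free by Proposition \ref{propFree}, so it is zero.

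\emph{Step 3. Condition (A1).}
Let $J\subset H$ be the span of the matrix coefficients of the finite-dimensional $\G$-modules on which $\F$ acts trivially. These coefficients are fixed under right translation by $\F$, so $J\subset A\ot_KB$ by \eqref{eqInv}. Passing to dual modules shows $\cS(J)=J$. As $\cS$ is the flip, we also have $J\subset B\ot_KA$. Since $B$ is a $K$-direct summand of $A$, it follows that $J\subset(B\ot_KB)^D$.

By normality, $B=A^{\F}$ is a $\G$-submodule of $A$, so $\theta(B)\subset B\ot_kJ$. This says $1\ot B\subset(B\ot1)J$, which gives (A1).
\end{proof}

\subsection{The function SUSY field}
We compare $L^{\F}$ with the field used in \cite{M}. Put $\X=\SSp_k(A)$. The open subfunctors of the fppf quotient sheaf $\X\tilde{/}\F$ are the quotients of the $\F$-stable open subsets $U$ of $\X$, and the functions on $U\tilde{/}\F$ are the invariant functions on $U$. So the rational functions on $\X\tilde{/}\F$ form the superalgebra
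\[
k(\X\tilde{/}\F)=\varinjlim_{U\ne\emptyset}\cO_{\X}(U)^{\F}.
\]
Whenever the sheaf is a superscheme, this is its stalk at the generic point, which is the definition in \cite{M}.

\begin{prop}\label{propFF}
For every closed subgroup $\F$ of $\G$, we have $k(\X\tilde{/}\F)=L^{\F}$.
\end{prop}

\begin{proof}
The non-empty principal open subsets of $\X$ are the $\SSp_k(A_s)$ with $s\in S$, and $A_s\subset L$. So $\cO_{\X}(U)\subset L$ for every open $U\neq\emptyset$. Let $U$ be $\F$-stable, and choose $s\in S$ with $\SSp_k(A_s)\subset U$. A function $x$ on $U$ is invariant when its two pull-backs to $U\times\F$ agree. Now $\X\times\F=\SSp_k(Q)$, with $Q$ as in the proof of Proposition \ref{propId}, and $s\ot s$ is a non-zero-divisor of $Q$. So the agreement can be tested in $Q_{s\ot s}\subset C_{\F}$, where it reads $x\ot1=1\ot x$. Thus $\cO_{\X}(U)^{\F}=\cO_{\X}(U)\cap L^{\F}$.

Conversely, a homogeneous $x\in L^{\F}$ is regular outside the zero locus of $(A:x)$. This open set is non-empty, and it is $\F$-stable by Lemma \ref{lemDen}.
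\end{proof}

\section{Characterization and unique existence}\label{secCU}

With Sections \ref{secD} and \ref{secPV} in hand, the classical arguments of \cite[Chapter 1]{PS} and \cite[Sections 3--4]{T} apply with little change. Let $K$ be a $D$-simple $D$-SUSY field, and $k=K^D$. In this section, an \emph{extension} of $K$ means a $D$-simple $D$-SUSY field $L\supset K$ with $L^D=k$.

\subsection{Splitting $D$-SUSY fields}
Let $V$ be a $(K,D)$-module with a finite basis $(v_i)$. An extension $L$ \emph{splits} $V$ if $L\ot_KV$ has an $L$-basis $(u_j)$ of constants. It is a \emph{minimal splitting $D$-SUSY field} if, in addition, $L=\Quot(K[V;L])$. Here $K[V;L]$ is the $D$-stable $K$-subalgebra generated by the images of all left $K$-linear, $D$-linear maps $V\to L$ of either parity.

Suppose that $L$ splits $V$, and write $v_i=\sum_jx_{ij}u_j$. We call $X=(x_{ij})$ a \emph{fundamental matrix}. The $L$-linear extension of a map $V\to L$ as above sends each $u_j$ to an element of $k$, and these elements can be prescribed arbitrarily. Hence
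\begin{equation}\label{eqSol}
K[V;L]=K[X],
\end{equation}
the $K$-subalgebra generated by the entries of $X$.

\begin{theorem}\label{thmCh}
An extension $L$ of $K$ is SUSY PV if and only if it is a minimal splitting $D$-SUSY field for some $(K,D)$-module of finite rank. In this case $A$ is finitely generated over $K$, and $H$ is finitely generated over $k$.
\end{theorem}

\begin{proof}
\emph{``Only if''.} Take finitely many homogeneous elements of $L$, including generators of the ideal $\m_L$ and lifts of generators of $\overline L|\overline K$. Let $a_1,\dots,a_r\in A$ be their numerators and denominators. Then $L=\Quot(K[a_1,\dots,a_r])$, since $\m_L$ is nilpotent. Choose a finite-dimensional $U\subset H$ such that the $(K,D)$-module
\[
V=\{\,a\in A:\theta(a)\in A\ot_kU\,\}
\]
contains all the $a_i$. Then $V$ is free, and $L\ot_KV$ is an $(L,D)$-submodule of $L\ot_kU$. By Lemma \ref{lemConst}(2) it has a finite basis of constants. So $V$ has finite rank and is split by $L$. Minimality follows from $V\subset K[V;L]$.

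\emph{``If''.} Let $X$ be a fundamental matrix, $Y=X^{-1}$ and $A=K[X,Y]$. The subalgebra $K[X]$ is $D$-stable by \eqref{eqSol}. For $\partial\in\g$, differentiating $YX=1$ shows that $\partial Y$ has entries in $A$. For $\gamma\in\Gamma$, we have $\gamma X=EX$, where $E$ is the invertible matrix over $K$ which expresses $(\gamma v_i)$ in terms of $(v_i)$. Hence $\gamma Y=YE^{-1}$, and $A$ is $D$-stable. By minimality, (A2) holds and $\overline L|\overline K$ is finitely generated.

The $u_j$ form a basis of $A\ot_KV$. The two maps $A\to A\ot_KA$ carry it to two bases of $(A\ot_KA)\ot_KV$, both consisting of constants. So the transition matrix $Z=(Y\ot1)(1\ot X)$ and its inverse have entries in $H$. Let $H'\subset H$ be the $k$-subalgebra generated by these entries. The equations
\[
1\ot X=(X\ot1)Z,\qquad 1\ot Y=Z^{-1}(Y\ot1)
\]
give $(A\ot1)H'=A\ot_KA$. This proves (A1), and then $H'=H$ by \eqref{eqTors}. The last assertion follows, since $A$ is unique.
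\end{proof}

\subsection{Unique existence}
In this subsection we assume that $D=U(\g)$ and that $k$ is algebraically closed. Derivations extend uniquely to localizations, so every localization of a $D$-superalgebra is now a $D$-superalgebra.

\begin{lemma}\label{lemPt}
Let $B\ne0$ be a $D$-superalgebra over $K$ which is finitely generated as a $K$-algebra. Then there is a $D$-linear $K$-algebra map from $B$ to an extension $\Omega$ of $K$.
\end{lemma}

\begin{proof}
Dividing by a maximal $D$-stable ideal, we may assume that $B$ is $D$-simple. Let $\Omega$ be its localization at a minimal prime. Then $\Omega$ is $D$-simple and contains $B$, and it is primary because $B$ is Noetherian. By Proposition \ref{propExt} it is a $D$-SUSY field.

For $c\in\Omega^D$, the ideal $\{b\in B:bc\in B\}$ is non-zero and $D$-stable. So the field $\Omega^D$ lies in $B$. Suppose that $c\in\Omega^D\setminus k$. Then $c$ is transcendental over $k$, and $K[c]$ is a polynomial ring by Lemma \ref{lemConst}(3). Modulo nilpotents, we obtain an inclusion $\overline K[c]\subset B_{\mathrm{red}}$ of finitely generated $\overline K$-algebras. By Chevalley's constructibility theorem, the corresponding dominant morphism to the affine line misses only finitely many points. But it misses every $\lambda\in k$, since $c-\lambda$ is invertible in $B$. This contradiction proves $\Omega^D=k$.
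\end{proof}

\begin{theorem}\label{thmEx}
Every $(K,D)$-module $V$ of finite rank has a minimal splitting $D$-SUSY field with constants $k$. It is unique up to $D$-linear $K$-algebra isomorphism.
\end{theorem}

\begin{proof}[Proof of the existence]
Let $U$ be a trivial $D$-module with $k$-basis $(e_j)$, where $|e_j|=|v_j|$. The symmetric superalgebra of $V\ot_kU$ over $K$ is a $D$-superalgebra, freely generated by the $x_{ij}=v_i\ot e_j$. Invert the determinants of the two diagonal blocks of $X=(x_{ij})$, which have even entries, and map the result to an extension $\Omega$ by Lemma \ref{lemPt}. Keep the notation $X$ for the image, and put $L=\Quot(K[X])\subset\Omega$. By Corollary \ref{corSub}, this is an extension of $K$.

The matrix $X$ is invertible modulo $\m_L$, and hence over $L$. So $v_i\mapsto\sum_jx_{ij}\ot e_j$ defines an isomorphism $L\ot_KV\to L\ot_kU$, which is $D$-linear by construction. Thus $L$ splits $V$, and it is minimal by \eqref{eqSol}.
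\end{proof}

\begin{proof}[Proof of the uniqueness]
Let $L'$ and $L''$ be two such fields. By Theorem \ref{thmCh} they are SUSY PV, with finitely generated $K$-algebras $A'$ and $A''$ satisfying (A1--2). Map $A'\ot_KA''$ to an extension $\Omega$ by Lemma \ref{lemPt}. The map $A'\to\Omega$ is injective by Proposition \ref{propId}(3), so it sends non-nilpotent elements to units. It therefore extends to a $D$-linear embedding of $L'$, and likewise for $L''$. A fundamental matrix over either field is one over $\Omega$. By \eqref{eqSol}, both images equal $\Quot(K[V;\Omega])$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} K.~Amano, \emph{Relative invariants, difference equations, and the Picard-Vessiot theory}, thesis, University of Tsukuba, 2005; arXiv:math/0503291.

\bibitem{AM} K.~Amano, A.~Masuoka, \emph{Picard-Vessiot extensions of Artinian simple module algebras}, J. Algebra \textbf{285} (2005), 743--767.

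\bibitem{BHM} A.~Bia{\l}ynicki-Birula, G.~Hochschild, G.~D.~Mostow, \emph{Extensions of representations of algebraic linear groups}, Amer. J. Math. \textbf{85} (1963), 131--144.

\bibitem{B} R.~E.~Block, \emph{Determination of the differentiably simple rings with a minimal ideal}, Ann. of Math. \textbf{90} (1969), 433--459.

\bibitem{Ch} S.-J.~Cheng, \emph{Differentiably simple Lie superalgebras and representations of semisimple Lie superalgebras}, J. Algebra \textbf{173} (1995), 1--43.

\bibitem{Co} K.~Coulembier, \emph{Commutative algebra in tensor categories}, arXiv:2306.09727.

\bibitem{CS} K.~Coulembier, A.~Sherman, \emph{Absolutely flat algebras in tensor categories}, arXiv:2608.13137.

\bibitem{M05} A.~Masuoka, \emph{The fundamental correspondences in super affine groups and super formal groups}, J. Pure Appl. Algebra \textbf{202} (2005), 284--312.

\bibitem{M} A.~Masuoka, \emph{Supersymmetric Picard-Vessiot theory, I: basic theory}, arXiv:2307.01997.

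\bibitem{MOT} A.~Masuoka, T.~Oe, Y.~Takahashi, \emph{Torsors in super-symmetry}, J. Noncommut. Geom. (2025), doi:10.4171/JNCG/603.

\bibitem{MZ} A.~Masuoka, A.~N.~Zubkov, \emph{Quotient sheaves of algebraic supergroups are superschemes}, J. Algebra \textbf{348} (2011), 135--170.

\bibitem{Mau} A.~Maurischat, \emph{A categorical approach to Picard-Vessiot theory}, arXiv:1507.04166.

\bibitem{PS} M.~van der Put, M.~F.~Singer, \emph{Galois Theory of Linear Differential Equations}, Grundlehren Math. Wiss., vol.~328, Springer, Berlin, 2003.

\bibitem{Sk} S.~Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2597--2623.

\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}, chapter ``Groupoid Schemes'', section ``Finite flat groupoids, affine case''.

\bibitem{Sw} M.~E.~Sweedler, \emph{The predual theorem to the Jacobson-Bourbaki theorem}, Trans. Amer. Math. Soc. \textbf{213} (1975), 391--406.

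\bibitem{T} M.~Takeuchi, \emph{A Hopf algebraic approach to the Picard-Vessiot theory}, J. Algebra \textbf{122} (1989), 481--509.

\bibitem{Z} A.~N.~Zubkov, \emph{Affine quotients of supergroups}, Transform. Groups \textbf{14} (2009), 713--745.

\end{thebibliography}
\end{document}
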